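\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\sft}{\mathrm{S}}
\newcommand{\ab}{{\bar a}}
\newcommand{\lft}{{\mathrm{left}}}

\begin{document}

\title[Zero measure spectrum by elementary scattering]
{Zero measure spectrum for metric tiling graphs\\ by elementary scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Band and Sofer that the
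Kirchhoff Laplacian on an aperiodic metric tiling graph has spectrum of measure
zero, which becomes a generalized Cantor set once its isolated eigenvalues are
removed. The proof uses $2\times2$ scattering matrices and textbook properties of
bounded analytic functions, and no ergodic theory. It allows Boshernitzan's
condition to be weakened to linear growth of the word complexity along a
subsequence. We also show that the original statement fails in one special
configuration of the tiles, and correct the hypothesis there.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper gives an elementary proof of zero measure Cantor spectrum for chains of
compact metric graphs arranged according to an aperiodic sequence.

For discrete Schr\"odinger operators, zero measure spectrum was established for
Fibonacci and Sturmian potentials in \cite{Suto,BIST}. The general method is due to
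Lenz \cite{Lenz} and Damanik and Lenz \cite{DL}. Under Boshernitzan's condition the
transfer matrix cocycle is uniform, so the spectrum is the zero set of the Lyapunov
exponent, and this set is null by a theorem of Kotani \cite{Kotani}. The method was
carried over to the real line in \cite{DFG,LSS} and to antitrees in \cite{DFS}. Some
restriction on the sequence is needed \cite{ADZ}: word complexity
$O(n^{1+\varepsilon})$ already permits discrete operators with spectrum of positive
measure \cite{Zhang}.

Band and Sofer \cite[thm.~1.6]{BS} treated general tiling graphs by the same method
(see also the thesis \cite{Sofer}). Their argument, the only one we know of, combines
the theorem of Damanik and Lenz with generalized eigenfunction expansions, an extension
of Kotani theory to graphs, an oracle theorem, and a Borg--Marchenko theorem derived
from a periodic-orbit expansion.

Our proof (of Theorem \ref{thm:main} below) has three steps. First, a long piece of the
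graph transmits almost nothing at most energies. Second, the graph can be cut into
arbitrarily long pieces of a bounded number of types. Third, a chain of nearly opaque
pieces has spectrum only where two of the pieces nearly resonate. Jensen's inequality
shows that such resonances are rare, and there are only boundedly many pairs to check.
Apart from basic facts about self-adjoint operators, we quote only the classical
properties of bounded analytic functions stated in Section \ref{sec:transmission}.

Several ingredients have precedents. Lemma \ref{lem:inner} is a case of the principle
of Breimesser and Pearson \cite{BP} and Remling \cite{Rem11} that right limits are
reflectionless on the absolutely continuous spectrum, applied to a finite alphabet as
in \cite{Kotani,Rem11}. Versions for Schur functions appear in \cite{BRZ,BLY}, and weak
convergence of boundary values is used in \cite{Rem15}; here the proof reduces to a
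geometric series. Proposition \ref{prop:opaque} parallels the relation between
conductance and absolutely continuous spectrum in \cite{BJLP}. Lemma \ref{lem:gap} is an
elementary relative of the avalanche principle, which Goldstein and Schlag \cite{GS}
also combine with subharmonicity. Lemma \ref{lem:blocks} is a weak form of the fact that
low complexity implies finite rank \cite{Fer,DDMP}.

The rest of this section fixes notation and states the result. Section
\ref{sec:scattering} introduces reflection coefficients and shows that they identify the
first tile. Section \ref{sec:transmission} contains the two facts about transmission
that we need, and Section \ref{sec:proof} deduces the theorem. Section \ref{sec:example}
gives the example which forces a correction to the hypothesis of \cite{BS}.

\subsection{Quantum graphs}

Let $\Gamma$ be a metric graph with edge lengths $\ell_e$. Loops count twice, both in
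the degree $\deg(v)$ and in sums over the edges $e\sim v$ incident to a vertex $v$. For
$u\in H^2(\Gamma):=\bigoplus_e H^2(0,\ell_e)$, let $\partial u(v)$ be the sum of the
derivatives of $u$ at $v$, each taken in the direction leaving $v$. The \emph{Kirchhoff
Laplacian} is $u\mapsto-u''$ on the continuous $u\in H^2(\Gamma)$ with $\partial u(v)=0$
at every vertex. Our graphs have bounded degrees and finitely many edge lengths, so this
operator is self-adjoint and non-negative \cite[thm.~1.4.19]{BK}.

\subsection{Dynamics}

Let $\A$ be a finite alphabet and $(\sft\omega)_n=\omega_{n+1}$ the shift on $\A^\Z$.
Throughout, $\Omega\subset\A^\Z$ is a subshift (nonempty, closed and invariant) which is
\emph{minimal} (it has no smaller subshift) and \emph{aperiodic} (it has no periodic
point). Let $\Lang$ be the set of finite words occurring in $\Omega$, and $p(n)$ the
number of those of length $n$. We assume that
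\begin{equation}\label{eq:complexity}
 \liminf_{n\to\infty}p(n)/n<\infty .
\end{equation}
\emph{Boshernitzan's condition} asks that $\limsup n\,\eta_\mu(n)>0$ for some ergodic
probability measure $\mu$, where $\eta_\mu(n)$ is the least measure of the $p(n)$
cylinders of length $n$. Since $p(n)\eta_\mu(n)\le1$, it implies \eqref{eq:complexity}.

A word $w$ is \emph{right special} if $wa,wb\in\Lang$ for two different letters $a,b$.
As $\Omega$ is infinite, $p$ is unbounded. So there are arbitrarily long right special
words and, taking suffixes, there is one of every length. We use two standard facts.
\begin{itemize}
\item[(D1)] For $\eta,\omega\in\Omega$, the points $\sft^n\eta$ accumulate at $\omega$
both as $n\to+\infty$ and as $n\to-\infty$. Indeed, both sets of limit points are
subshifts.
\item[(D2)] There are $\omega,\omega'\in\Omega$ with $\omega_n=\omega'_n$ for all $n<0$
and $\omega_0\ne\omega'_0$. This follows by compactness from the existence of long right
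special words.
\end{itemize}

\subsection{Tiling graphs}

For each $a\in\A$ fix a \emph{tile} $T_a$, which is a compact connected metric graph
with two distinct vertices $v_1^a,v_2^a$, its left and right \emph{ends}. The graph
$\Gamma_\omega$ is the chain of the tiles $T_{\omega_n}$, $n\in\Z$, with the right end
of each glued to the left end of the next. Its \emph{origin} $v_0$ is the left end of
the tile with index $0$, and $H_\omega$ is its Kirchhoff Laplacian. A tile is an
\emph{interval} if it consists of one edge.

\begin{assumption}\label{ass:tiles}
Within a tile, only the ends may have degree $2$. At most one tile has its ends joined
by a single edge; if it exists, we call it $T_\ab$ and the length of that edge
$\ell^\ab$. The edge lengths satisfy the following.
\begin{enumerate}
\item In each tile the shortest edge at $v_1^a$ is unique, and the lengths
$\ell^a_{\min}$ of these edges are pairwise distinct.
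\item Put $\ell^a_\lft=\ell^a_{\min}$ if $\deg(v_1^a)=1$, and $\ell^a_\lft=0$ otherwise.
If $T_\ab$ is an interval and $b,c\ne\ab$, then $\ell^b_\lft-\ell^c_\lft$ is not a
nonzero integer multiple of $\ell^\ab$.
\item Suppose that $T_\ab$ is not an interval, that $\deg(v_2^\ab)=1$, and that
$b,c\neq\ab$ satisfy $\deg(v_1^b)=\deg(v_1^\ab)$ and $\deg(v_1^c)=1$. If the edge joining
the ends of $T_\ab$ is lengthened by $\ell^c_{\min}$, then the shortest edge at
$v_1^\ab$ is still unique, and its length is not $\ell^b_{\min}$.
\end{enumerate}
\end{assumption}

\begin{rem}\label{rem:compare}
Except for (3), this is \cite[assumption~1.5]{BS}. When $T_\ab$ is not an interval, that
paper requires instead
\begin{equation}\label{eq:old}
 \ell^b_\lft-\ell^c_\lft\ne\ell^\ab\qquad\text{for all }b,c\ne\ab .
\end{equation}
With \eqref{eq:old} in place of (3) the theorem is false, as Section \ref{sec:example}
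shows. Condition (3) is void or follows from (1), except in one configuration: $T_\ab$
is not an interval, its shortest edge at $v_1^\ab$ ends at $v_2^\ab$, this vertex has
degree one, and two further tiles $T_b,T_c$ as in (3) exist. In every other case, and in
particular for all two-letter alphabets, the hypotheses of \cite{BS} imply ours.
\end{rem}

A \emph{generalized Cantor set} is a closed, nowhere dense, possibly unbounded subset of
$\R$ without isolated points.

\begin{thm}\label{thm:main}
Let $\Omega$ be a minimal aperiodic subshift which satisfies Boshernitzan's condition,
or merely \eqref{eq:complexity}, and let the tiles satisfy Assumption \ref{ass:tiles}.
\begin{enumerate}
\item The spectrum $\Sigma=\sigma(H_\omega)$ is the same for all $\omega\in\Omega$ and has
Lebesgue measure zero. In particular, no $H_\omega$ has absolutely continuous spectrum.
\item The isolated points of $\Sigma$ form a set $F$ of eigenvalues with no finite
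accumulation point, and $\Sigma\setminus F$ is a nonempty generalized Cantor set.
\end{enumerate}
\end{thm}

Conditions (1)--(3) of Assumption \ref{ass:tiles} hold off a countable union of
hyperplanes in the space of edge lengths. So the generic statement
\cite[cor.~1.8]{BS} needs no correction.

\begin{cor}
Let $\Omega$ be as above, and fix combinatorial tiles as in the first two sentences of
Assumption \ref{ass:tiles}. The conclusions of Theorem \ref{thm:main} hold for a
Baire-generic set of edge lengths of full Lebesgue measure.
\end{cor}

We do not discuss the further result \cite[thm.~1.9]{BS} on the generic absence of
isolated eigenvalues for decorated $\Z$-graphs.

\section{The scattering matrix and recovery of the first tile}\label{sec:scattering}

In this section we attach a scattering matrix to each finite word and a reflection
coefficient to each half of $\Gamma_\omega$. We then show that the coefficient of the
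right half determines $\omega_0$. The basic formalism, including the composition rule,
is standard \cite{KS}.

\subsection{The scattering matrix and the reflection coefficients}

For a nonempty word $w$, let $T_w$ be the corresponding finite chain of tiles, with ends
$v_1,v_2$. Call $u\in H^2(T_w)$ \emph{admissible} if it is continuous and
$\partial u(v)=0$ for $v\ne v_1,v_2$, and a \emph{solution} if moreover $-u''=k^2u$. For a
solution $u$ and an admissible $\phi$, integration by parts gives
\begin{equation}\label{eq:green}
 \sum_{j=1,2}\phi(v_j)\,\partial u(v_j)=\int_{T_w}\bigl(k^2u\phi-u'\phi'\bigr).
\end{equation}
For $k\ne0$, define the \emph{incoming} and \emph{outgoing amplitudes}
$\alpha,\beta\in\CC^2$ of an admissible $u$ by
\[
 u(v_j)=\alpha_j+\beta_j,\qquad\partial u(v_j)=ik(\alpha_j-\beta_j),\qquad j=1,2 .
\]
Take $\phi=\bar u$ in \eqref{eq:green}, divide by $ik$, and take real parts. This shows
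that solutions satisfy
\begin{equation}\label{eq:flux}
 |\alpha|^2-|\beta|^2=\operatorname{Im}k\,\bigl(\|u\|^2+|k|^{-2}\|u'\|^2\bigr).
\end{equation}

Finding a solution with given $\alpha$ is a square linear system: there are two unknowns
for each edge and $\deg(v)$ equations for each vertex $v$. Writing the end conditions as
$iku(v_j)+\partial u(v_j)=2ik\alpha_j$, we see that its determinant is entire in $k$. By
\eqref{eq:flux} it has no zero in $\CC_+=\{\operatorname{Im}k>0\}$. Call $k\ne0$
\emph{regular} if the determinant is nonzero for every $w$. All points of $\CC_+$ and all
but countably many real points are regular. For regular $k$, solutions satisfy
$\beta=U_w(k)\alpha$, where
\[
 U_w=\begin{pmatrix}r_w&t_w\\ t_w&s_w\end{pmatrix}
\]
is the \emph{scattering matrix}. It is holomorphic near each regular point, and it is
symmetric because the right side of \eqref{eq:green} is symmetric in two solutions
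$u,\phi$. By \eqref{eq:flux}, $\|U_w\|<1$ on $\CC_+$, and $U_w$ is unitary at real regular
points.

Admissible functions on $T_w$ and $T_{w'}$ join to an admissible function on $T_{ww'}$
exactly when, at the common vertex, the incoming amplitude of each is the outgoing
amplitude of the other. For the solution on $T_{ww'}$ with $\alpha=(1,0)$, the right-moving
and left-moving amplitudes $x,y$ at that vertex thus satisfy $x=t_w+s_wy$ and $y=r_{w'}x$.
Since $r_{ww'}=r_w+t_wy$, we get
\begin{equation}\label{eq:compose}
 r_{ww'}=r_w+\frac{t_w^2\,r_{w'}}{1-s_wr_{w'}}\qquad\text{on }\CC_+ .
\end{equation}

\begin{lem}\label{lem:decay}
Let $k\in\CC_+$, and choose $\theta=\theta(k)\in(0,1)$ with $\|U_a(k)\|\le\theta$ for all
$a\in\A$. Then $|r_w(k)|,|s_w(k)|\le\theta$ and $|t_w(k)|\le\theta^{|w|}$ for every word $w$.
\end{lem}

\begin{proof}
Let $n=|w|$ and take the solution with $\alpha=(1,0)$. Let $x_j,y_j$, $0\le j\le n$, be its
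right-moving and left-moving amplitudes at the successive tile ends, so that
$(x_0,y_0)=(1,r_w)$ and $(x_n,y_n)=(t_w,0)$. Each tile gives
$|y_j|^2+|x_{j+1}|^2\le\theta^2(|x_j|^2+|y_{j+1}|^2)$. Hence $Q_j:=\theta^2|x_j|^2-|y_j|^2$
satisfies
\[
 Q_{j+1}\le\theta^2\bigl(|x_{j+1}|^2-\theta^2|y_{j+1}|^2\bigr)\le\theta^2Q_j .
\]
Thus $\theta^2|t_w|^2\le\theta^{2n}(\theta^2-|r_w|^2)$, which bounds both $r_w$ and $t_w$.
Exchanging left and right bounds $s_w$.
\end{proof}

By \eqref{eq:compose} and the lemma, $|r_{ww'}-r_w|\le\theta^{2|w|}/(1-\theta^2)$, and the
same bound holds for $|s_{w'w}-s_w|$. So for each $k\in\CC_+$ the limits
\begin{equation}\label{eq:fg}
 f_\omega(k):=\lim_{n\to\infty}r_{\omega_0\cdots\omega_{n-1}}(k),\qquad
 g_\omega(k):=\lim_{n\to\infty}s_{\omega_{-n}\cdots\omega_{-1}}(k)
\end{equation}
exist uniformly in $\omega$, and are therefore continuous in $\omega$. These are the
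\emph{reflection coefficients} of the right and left halves of $\Gamma_\omega$. They have
modulus less than $1$, and are holomorphic in $k$ by Montel's theorem.

\subsection{Recovering the first tile}

Assumption \ref{ass:tiles} is used only in the following statement, which takes the place
of the Borg--Marchenko theorem. As in \cite{BS}, the tile is recognized by its shortest
edge at the origin.

\begin{prop}\label{prop:first}
If $\omega,\omega'\in\Omega$ and $f_\omega=f_{\omega'}$, then $\omega_0=\omega'_0$.
\end{prop}

\begin{proof}
Let $\Gamma^+_\omega$ be the chain of the tiles with index $n\ge0$. In this proof we erase
each junction of degree $2$ between two tiles and merge its two edges. This does not
affect solutions. All edges stay finite, since by aperiodicity $\omega$ does not end in
$\ab\ab\ab\cdots$.

\smallskip
\emph{Step 1: Asymptotics on the imaginary axis.}
Let $\lambda>0$ be such that all edges of $\Gamma_\omega^+$ at $v_0$ have length at least
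$\lambda$, and at most one has length $\lambda$. We claim that, as $\kappa\to+\infty$,
\begin{equation}\label{eq:echo}
 \frac{1-f_\omega(i\kappa)}{1+f_\omega(i\kappa)}
 =\deg(v_0)+4\sum_{e}\sum_{j\ge1}(-1)^j\mathrm{e}^{-j\kappa\ell_e}
 +(\gamma+o(1))\,\mathrm{e}^{-2\kappa\lambda}.
\end{equation}
Here $e$ runs once over each loop at $v_0$. The constant $\gamma$ is $2-4/\deg(v)$ if an
edge of length $\lambda$ joins $v_0$ to a vertex $v\ne v_0$, and is $0$ otherwise.

Let $w=\omega_0\cdots\omega_{n-1}$ be so long that the right end $v_2$ of $T_w$ is not
adjacent to $v_0$. Take the solution on $T_w$ with $k=i\kappa$ and $\alpha=(1,0)$, and
rescale it so that $u(v_0)=1$. Then $\partial u(v_2)=\kappa u(v_2)$. On an edge $e$ from $v$
to $v_e$, the derivative of $u$ at $v$ is
$\kappa\bigl(u(v_e)/\sinh\kappa\ell_e-u(v)\coth\kappa\ell_e\bigr)$. Therefore
\begin{align}
 \frac{1-r_w}{1+r_w}&=\sum_{e\sim v_0}
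 \Bigl(\coth\kappa\ell_e-\frac{u(v_e)}{\sinh\kappa\ell_e}\Bigr),\label{eq:origin}\\
 \Bigl(\delta_{v,v_2}+\sum_{e\sim v}\coth\kappa\ell_e\Bigr)u(v)
 &=\sum_{e\sim v}\frac{u(v_e)}{\sinh\kappa\ell_e}\qquad(v\ne v_0).\label{eq:vertex}
\end{align}
Let $M=\max_{v\ne v_0}|u(v)|$, and let $\ell_0$ be the least edge length in the tiles. By
\eqref{eq:vertex}, $M\le\max\{1/\sinh\kappa\lambda,\ M/\sinh\kappa\ell_0\}$. So
$M\le1/\sinh\kappa\lambda$ for large $\kappa$.

A loop contributes
$2\tanh(\kappa\ell_e/2)=2+4\sum_{j\ge1}(-1)^j\mathrm{e}^{-j\kappa\ell_e}$ to
\eqref{eq:origin}. Any other edge longer than $\lambda$ contributes
$1+o(\mathrm{e}^{-2\kappa\lambda})$. For an edge of length $\lambda$ ending at $v\ne v_0$,
\eqref{eq:vertex} gives $u(v)=(2/\deg(v)+o(1))\mathrm{e}^{-\kappa\lambda}$, so this edge
contributes $1+(\gamma+o(1))\mathrm{e}^{-2\kappa\lambda}$. The errors are uniform in $n$, and
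\eqref{eq:echo} follows.

\smallskip
\emph{Step 2: The degree and the shortest edge.}
Suppose that $f_\omega=f_{\omega'}$. By \eqref{eq:echo} with $\lambda$ small, the origins of
$\Gamma_\omega^+$ and $\Gamma_{\omega'}^+$ have the same degree. Let $\lambda,\lambda'$ now be
the lengths of the shortest edges at the two origins. We claim that $\lambda=\lambda'$ if
both shortest edges are unique.

Suppose that $\lambda<\lambda'$, and apply \eqref{eq:echo} to both graphs with this
$\lambda$. If the shortest edge for $\omega$ is a loop, the coefficient of
$\mathrm{e}^{-\kappa\lambda}$ is $-4$ for $\omega$ and $0$ for $\omega'$. Otherwise the
coefficient of $\mathrm{e}^{-2\kappa\lambda}$ lies in $\gamma+4\Z$ for $\omega$ and in $4\Z$
for $\omega'$, where $0<|\gamma|\le2$ because $\deg(v)\ne2$. Both cases contradict
$f_\omega=f_{\omega'}$.

\smallskip
\emph{Step 3: Identifying the tile.}
Suppose that $a=\omega_0$ differs from $b=\omega_0'$. By symmetry we may assume that
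$b\ne\ab$. Merging lengthens an edge at the left end of a tile towards the right only if
that edge ends at the right end, and the right end has degree one in the tile. This can
happen only in $T_\ab$. So the shortest edge for $\omega'$ is unique, and
$\lambda'=\ell^b_{\min}$. In each of the following cases the shortest edge for $\omega$ is
unique and $\lambda\ne\lambda'$, contradicting Step 2.
\begin{itemize}
\item No edge at the origin of $\Gamma_\omega^+$ is lengthened. Then
$\lambda=\ell^a_{\min}$, and (1) applies.
\item $a=\ab$ and $T_\ab$ is an interval. Then $\omega$ begins with $\ab^{\,n}c$, where
$n\ge1$ and $c\ne\ab$. The only edge at the origin has length
$\lambda=n\ell^\ab+\ell^c_\lft$. The degrees of the origins agree, so
$\lambda'=\ell^b_\lft$, and (2) applies.
\item $a=\ab$, $T_\ab$ is not an interval, and an edge at the origin is lengthened. Then
$\deg(v_2^\ab)=\deg(v_1^c)=1$ for $c=\omega_1$. Connectedness gives $\deg(v_1^\ab)\ge2$, so
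$c\ne\ab$ and the edge is lengthened by exactly $\ell^c_{\min}$. The degrees of the origins
agree, so (3) applies.\qedhere
\end{itemize}
\end{proof}

\section{Transmission through long words}\label{sec:transmission}

In this section we show that long words transmit little, and that small transmission
excludes spectrum away from resonances.

Let $d\nu=dk/(\pi(1+k^2))$, a probability measure on $\R$. We use the following classical
facts about a bounded holomorphic function $h$ on $\CC_+$ \cite[ch.~I--II]{Garnett}. It has
boundary values almost everywhere and is their Poisson integral. If these vanish on a set
of positive measure, then $h\equiv0$. It also satisfies Jensen's inequality
\begin{equation}\label{eq:jensen}
 \log|h(i)|\le\int_\R\log|h|\,d\nu .
\end{equation}
The Poisson representation has the following consequence.
\begin{itemize}
\item[(W)] If uniformly bounded holomorphic functions $h_n$ tend to $h$ pointwise on
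$\CC_+$, then their boundary values tend to those of $h$ weakly in $L^2(\nu)$.
\end{itemize}
Indeed, every weak limit point has Poisson integral $h$, and so is the boundary function
of $h$.

\subsection{Long words are opaque}

\begin{prop}\label{prop:opaque}
We have $\int_\R|t_w|^2\,d\nu\to0$ as $|w|\to\infty$ with $w\in\Lang$.
\end{prop}

The proof, given at the end of this subsection, rests on the fact that a half-infinite
graph reflects totally.

\begin{lem}\label{lem:inner}
For every $\eta\in\Omega$, $|f_\eta|=1$ almost everywhere on $\R$.
\end{lem}

\begin{proof}
Suppose not. Then $X=\{k\in\R:|f_\eta(k)|\le\rho\}$ has positive measure for some $\rho<1$.
Write $f_n=f_{\sft^n\eta}$, let $r_n,s_n,t_n$ belong to the word $\eta_0\cdots\eta_{n-1}$, and
put $\Delta_n=r_ns_n-t_n^2$. Letting $w'$ grow in \eqref{eq:compose} and clearing the
denominator gives
\[
 f_0-r_n-s_nf_0f_n+\Delta_nf_n=0
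\]
on $\CC_+$, and hence almost everywhere on $\R$. On $\R$, unitarity gives $|\Delta_n|=1$,
$\Delta_n\bar r_n=s_n$ and $\Delta_n\bar s_n=r_n$. Conjugating the equation and multiplying
it by $\Delta_n$, we obtain
\[
 \Delta_n\bar f_0-s_n-r_n\bar f_0\bar f_n+\bar f_n=0,\qquad\text{that is,}\qquad
 (\bar f_n-s_n)(1-r_n\bar f_0)=t_n^2\bar f_0 .
\]
So, almost everywhere on $X$,
\[
 \bar f_n-s_n=\sum_{j\ge0}\bar f_0^{\,j+1}\,r_n^j\,t_n^2 .
\]
The $j$th term is bounded by $\rho^{j+1}$. For fixed $j$, we have $r_n^jt_n^2\to0$ on $\CC_+$
by Lemma \ref{lem:decay}, and hence weakly on $\R$ by (W). Therefore $\bar f_n-s_n\to0$
weakly in $L^2(X,\nu)$.

Given $\omega\in\Omega$, use (D1) to let $n\to+\infty$ along a sequence with
$\sft^n\eta\to\omega$. As the limits \eqref{eq:fg} are uniform, $f_n\to f_\omega$ and
$s_n\to g_\omega$ on $\CC_+$. By (W),
\[
 \bar f_\omega=g_\omega\quad\text{almost everywhere on }X,\text{ for every }\omega\in\Omega .
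\]
The two sequences in (D2) have $g_\omega=g_{\omega'}$. So $f_\omega=f_{\omega'}$ almost
everywhere on $X$, and hence on $\CC_+$. This contradicts Proposition \ref{prop:first}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opaque}]
Suppose that $w_n\in\Lang$, $|w_n|\to\infty$ and $\int|t_{w_n}|^2d\nu\ge\delta>0$. Choose a
point of $\Omega$ in which $w_n$ starts at position $0$. Along a subsequence these points
converge to some $\eta$. Then $r_{w_n}\to f_\eta$ on $\CC_+$, and so weakly in $L^2(\nu)$.
Since $|r_w|^2+|t_w|^2=1$ almost everywhere and the norm is weakly lower semicontinuous,
$\int|f_\eta|^2d\nu\le1-\delta$. This contradicts Lemma \ref{lem:inner}.
\end{proof}

\subsection{A criterion for the resolvent set}

\begin{lem}\label{lem:gap}
Let $\omega$ be a concatenation $\cdots w_{-1}w_0w_1\cdots$ of words from a finite set $\W$.
If $k$ is real and regular, and
\[
 2\max_{w\in\W}|t_w(k)|<\min_{w,w'\in\W}|1-s_w(k)r_{w'}(k)|,
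\]
then $k^2\notin\sigma(H_\omega)$.
\end{lem}

\begin{proof}
As $H_\omega-k^2$ is self-adjoint, it suffices to show that it is onto. Let
$\psi\in L^2(\Gamma_\omega)$, with restriction $\psi_j$ to the block $T_{w_j}$, and let
$(x_j,y_j)_{j\in\Z}\in\ell^2(\Z;\CC^2)$. Since $k$ is regular, there is a unique admissible
$u_j$ on $T_{w_j}$ with $-u_j''-k^2u_j=\psi_j$ and incoming amplitudes $(x_j,y_{j+1})$. (Solve
the equation on each edge, and then correct the vertex conditions by the square system of
Section \ref{sec:scattering}.) Because $\W$ is finite,
\[
 \|u_j\|_{H^2}\le C\bigl(\|\psi_j\|+|x_j|+|y_{j+1}|\bigr)
\]
with $C$ independent of $j$. The outgoing amplitudes of $u_j$ are
$U_{w_j}(x_j,y_{j+1})+(\xi_j,\zeta_j)$, where $(\xi_j,\zeta_j)_{j\in\Z}$ is square summable and
depends only on $\psi$.

The $u_j$ join to a function in the domain of $H_\omega$ if these outgoing amplitudes equal
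$(y_j,x_{j+1})$ for all $j$, that is, if
\[
 \begin{pmatrix}1&-s_{w_{j-1}}\\-r_{w_j}&1\end{pmatrix}
 \begin{pmatrix}x_j\\y_j\end{pmatrix}
 -\begin{pmatrix}t_{w_{j-1}}x_{j-1}\\t_{w_j}y_{j+1}\end{pmatrix}
 =\begin{pmatrix}\zeta_{j-1}\\\xi_j\end{pmatrix},\qquad j\in\Z .
\]
On $\ell^2(\Z;\CC^2)$, the first term is a block diagonal operator whose inverse has norm at
most $2/\min|1-s_wr_{w'}|$. The second term is an operator of norm at most $\max|t_w|$. So a
Neumann series solves the system.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to cut $\omega$ into long words of few types. This is the only use of
\eqref{eq:complexity}.

\begin{lem}\label{lem:blocks}
Fix $\omega\in\Omega$. There is $N$ such that, for every $L$, $\omega$ is a concatenation of
words from a set $\W\subset\Lang$ of at most $N$ words, all of length at least $L$.
\end{lem}

\begin{proof}
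By \eqref{eq:complexity} there is an integer $K$ with $p(m+1)-p(m)\le K$ for infinitely many
$m$. For such $m$ there are at most $K$ right special words of length $m$, and at least one.
Mark the position $j$ if $\omega_{j-m}\cdots\omega_{j-1}$ is right special. By (D1) the marks
are unbounded in both directions. Cut $\omega$ into blocks just before every $K$th mark.

At an unmarked position, the letter is forced by the $m$ letters before it. So a block is
determined by the right special word preceding it and the letters at its $K$ marks. There
are thus at most $N=K|\A|^K$ different blocks.

Among the $K$ marks of a block and the first mark of the next, two marks $i<j$ are preceded
by the same right special word. Then $\omega_{i-m}\cdots\omega_{j-1}$ has period $j-i$, which
is at most the length of the block. If blocks shorter than $L$ occurred for infinitely many
$m$, then $\Lang$ would contain arbitrarily long words with period less than $L$. By
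compactness $\Omega$ would contain a periodic point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: The common spectrum.}
On each tile fix a smooth function which is constant near every vertex, equal to $1$ at the
left end and $0$ at the right end. Let $\chi_n$ on $\Gamma_\omega$ be this function on the tile
with index $n$, one minus this function on the tile with index $-n$, $1$ between them, and
$0$ elsewhere. If $u$ lies in the domain of $H_\omega$, so does $\chi_nu$, and $\chi_nu\to u$
in $H^2$.

Hence every $E\in\sigma(H_\omega)$ has a Weyl sequence of compactly supported functions. By
(D1) these can be copied into any $\Gamma_{\omega'}$ with disjoint supports, so
$E\in\sigma_{\mathrm{ess}}(H_{\omega'})$. Thus
$\Sigma=\sigma(H_\omega)=\sigma_{\mathrm{ess}}(H_\omega)$ does not depend on $\omega$. The
functions $\chi_n/\|\chi_n\|$ show that $0\in\Sigma$.

\smallskip
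\emph{Step 2: Zero measure.}
Let $Z$ be the set of real regular $k$ with $k^2\in\Sigma$. Since $\Sigma\subset[0,\infty)$, it
suffices to show that $\nu(Z)=0$. Given $L$, take $\W$ from Lemma \ref{lem:blocks} and set
\[
 \tau=\max_{w\in\W}|t_w|,\qquad P=\prod_{w,w'\in\W}\frac{1-s_wr_{w'}}{2}.
\]
Every factor of $P$ has modulus at most $1$, so Lemma \ref{lem:gap} gives $|P|\le\tau$ on $Z$.
By Lemma \ref{lem:decay},
\[
 |P(i)|\ge\Bigl(\frac{1-\theta(i)^2}{2}\Bigr)^{N^2}=:\mathrm{e}^{-C},
\]
where $C$ does not depend on $L$. By \eqref{eq:jensen}, $\int\log(1/|P|)\,d\nu\le C$. For
$0<\varepsilon<1$, Chebyshev's inequality now gives
\[
 \nu(Z)\le\nu\{|P|\le\varepsilon\}+\nu\{\tau>\varepsilon\}
 \le\frac{C}{\log(1/\varepsilon)}
 +\frac{N}{\varepsilon^2}\sup_{w\in\Lang,\ |w|\ge L}\int_\R|t_w|^2\,d\nu .
\]
Let $L\to\infty$, using Proposition \ref{prop:opaque}, and then let $\varepsilon\to0$. We get
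$\nu(Z)=0$.

\smallskip
\emph{Step 3: Isolated points.}
Let $\B$ be the set of real $E=k^2$ for which some tile carries a nonzero solution with
$u=\partial u=0$ at one of its ends. For a given tile and end, this is a square homogeneous
system whose determinant is entire in $E$. At $E=0$ it has only the zero solution. Indeed,
\eqref{eq:green} with $\phi=1$ gives $\partial u=0$ at the other end, and then $\phi=\bar u$
gives $u'=0$. So $0\notin\B$, and $\B$ has no finite accumulation point.

Let $E\notin\B$. An eigenfunction whose restriction to the tile with index $0$ has
$u=\partial u=0$ at $v_0$ vanishes tile by tile, in both directions. So $E$ has multiplicity
at most two. On the other hand, an isolated point of $\Sigma$ is an eigenvalue of infinite
multiplicity, by Step 1. Hence the set $F$ of isolated points lies in $\B$.

The set $\Sigma\setminus F$ is closed, contains $0$, and is nowhere dense by Step 2. Each of
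its points is the limit of a sequence of distinct points of $\Sigma$, of which only finitely
many lie in $F$. So it has no isolated points.
\end{proof}

\begin{rem}
Assumption \ref{ass:tiles} entered only at the end of the proof of Lemma \ref{lem:inner}. The
theorem therefore holds for arbitrary tiles, provided that $f_\omega\ne f_{\omega'}$ for one
pair $\omega,\omega'\in\Omega$ which agree at all negative positions.
\end{rem}

\section{Detailed example -- an aperiodic tiling of a periodic graph}\label{sec:example}

We now show that condition (3) of Assumption \ref{ass:tiles} cannot be replaced by
\eqref{eq:old}. Take $\A=\{\ab,b,c\}$ and the following tiles.
\begin{itemize}
\item $T_\ab$ is a star with edges of lengths $2,3,4$. Its left end is the center, and its
right end is the tip of the edge of length $2$.
\item $T_c$ is a star with edges of lengths $5,1,1$. Its left end is the tip of the edge of
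length $5$, and its right end is another tip.
\item $T_b$ is the chain $T_{\ab c}$, with the edges of lengths $2$ and $5$ merged into one
edge of length $7$.
\end{itemize}
No tile has a vertex of degree $2$, none is an interval, and only $T_\ab$ has adjacent ends.
The shortest edges at the left ends are unique, with $\ell^\ab_{\min}=2$, $\ell^b_{\min}=3$ and
$\ell^c_{\min}=5$. Also $\ell^b_\lft=0$, $\ell^c_\lft=5$ and $\ell^\ab=2$, so \eqref{eq:old}
holds. These tiles thus satisfy all of \cite[assumption~1.5]{BS}.

Let $\Omega$ consist of all shifts of the images of the Fibonacci subshift under $0\mapsto b$,
$1\mapsto\ab c$. It is aperiodic, since deleting the letters $c$ recovers the original
sequence. The Fibonacci subshift is linearly recurrent: for some $C$, each of its words of
length $n$ occurs in each of its words of length $Cn$. The substitution changes lengths by a
factor of at most $2$, so $\Omega$ is linearly recurrent too, with some constant $C'$. Hence
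$\Omega$ is minimal, and $\eta_\mu(n)\ge1/(C'n)$ for every invariant probability measure
$\mu$, which gives Boshernitzan's condition.

However, up to vertices of degree $2$, every $\Gamma_\omega$ is the periodic chain of copies
of $T_b$. Let $E(\vartheta)$ be the minimum of $\|u'\|^2/\|u\|^2$ over nonzero continuous
$u\in H^1(T_b)$ with $u(v_2^b)=\mathrm{e}^{i\vartheta}u(v_1^b)$. By Floquet theory
\cite[ch.~4]{BK}, $E(\vartheta)$ is continuous in $\vartheta$ and lies in the spectrum. Since
$E(0)=0<E(\pi)$, the spectrum contains an interval. So \cite[thm.~1.6]{BS} fails for these
tiles.

The reason is that the shortest edge of $T_\ab$ is no longer the shortest once $T_c$ is
attached. The edge of length $3=\ell^b_{\min}$ takes its place, and this is the coincidence
which condition (3) excludes.

\end{document}
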